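\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newcommand{\G}{\mathbf G}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Polynomial coboundaries of magnetic flows]{On polynomial coboundaries of magnetic flows without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ generate a Finsler magnetic flow without conjugate points over a closed manifold. We prove that
\[\G(u)=h\circ\pi+\theta\]
is smoothly solvable if and only if the function $h$ vanishes and the 1-form $\theta$ is exact, as conjectured by Dairbekov and Paternain. For Riemannian surfaces we treat all degrees: a coboundary of degree $k$ in the velocity has a primitive of degree $k-1$. For Finsler metrics this fails already when $k=2$.
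\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension at least two, with a Finsler metric $F$ and a closed 2-form $\Omega$. Write $\pi:TM\to M$ and $\tau:T^*M\to M$ for the projections, and give $T^*M$ the symplectic form $\omega=dx\wedge dp+\tau^*\Omega$. After identifying vectors with covectors by the Legendre transform, the energy $\frac12F^2$ generates a Hamiltonian flow. Its restriction $\phi$ to $SM=F^{-1}(1)$ is the {\it magnetic flow}, and $\G$ denotes its generator. With $\cV=\ker d\pi\subset T(TM)$, the flow has {\it no conjugate points} if
\[d\phi_t(\cV(z))\cap\cV(\phi_tz)=\{0\}\qquad\text{for all } z\in SM,\ t\neq0.\]

Let $\cF_k$ be the space of smooth functions on $SM$ that are polynomials of degree at most $k$ in the velocity $y$, and put $\cF_{-1}=\{0\}$. N.S. Dairbekov and G.P. Paternain \cite{DP} asked whether a smooth solution of the {\it cohomological equation}
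\[\G(u)=v,\qquad v\in\cF_k,\]
has to be a polynomial too. Their main result concerns $k=1$; here 1-forms are regarded as functions on $SM$.

\begin{Theorem}[{\cite[Theorem A]{DP}}]\label{dp}
Assume there are no conjugate points. If $\G(u)=h\circ\pi+\theta$ with $u\in C^\infty(SM)$, $h\in C^\infty(M)$ and $\theta$ a smooth 1-form, then $h=0$ and $d\theta=0$.
\end{Theorem}

They expected $\theta$ to be exact. This was known for Anosov flows \cite{DP2}. In \cite{DP} it is also obtained when there are enough closed orbits, for instance if $\Omega=0$, and for the unipotent magnetic flows on complex hyperbolic manifolds. (A circle-valued variant for Riemannian geodesic flows is studied in \cite{DF}.) We prove exactness with no further hypothesis.

\begin{ThmA}
Assume the magnetic flow of $(F,\Omega)$ has no conjugate points. For $h\in C^\infty(M)$ and a smooth 1-form $\theta$, the equation
\[\G(u)=h\circ\pi+\theta\]
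can be solved in $C^\infty(SM)$ if and only if $h=0$ and $\theta$ is exact. For any solution $u$, the function $x\mapsto\max_{S_xM}u$ is a smooth primitive of $\theta$.
\end{ThmA}

For $k\geq2$ the question is the tensor tomography problem. The results we know of on closed Riemannian manifolds rely on hyperbolicity, curvature conditions or homogeneity. For geodesic flows with a sign condition on the curvature see \cite{GK,CS,PSU2}. Anosov geodesic flows on surfaces were treated by Paternain, Salo and Uhlmann \cite{PSU1} for $k=2$ and by Guillarmou \cite{Gu} for all $k$. For magnetic flows, Ainsworth \cite{Ai} settled $k=2$ on surfaces in the Anosov case, and Beaufort \cite{Be} treats every $k$ and every dimension under a negativity condition on the magnetic curvature. The horocycle flow is dealt with in \cite{DP} by means of the work of Flaminio and Forni \cite{FF}. On surfaces, the absence of conjugate points turns out to be enough.

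\begin{ThmB}
Let $(M,g)$ be a closed oriented Riemannian surface and assume the magnetic flow of $(g,\Omega)$ has no conjugate points. Let $k\geq0$ and $v\in\cF_k$. Then $\G(u)=v$ can be solved in $C^\infty(SM)$ if and only if $v\in\G(\cF_{k-1})$. Unless $M$ is a torus, every smooth solution belongs to $\cF_{k-1}$ up to an additive constant.
\end{ThmB}

To our knowledge this is new for geodesic flows as well. In the Anosov case, combined with the smooth Liv\v sic theorem \cite{LMM}, it shows that the elements of $\cF_k$ with zero integral over all closed orbits are exactly those of $\G(\cF_{k-1})$.

The proof follows the scheme of \cite{PSU1,Gu} (see also \cite{BLP}): extend holomorphic 1-forms to invariant distributions, multiply these, and apply Max Noether's theorem. Without hyperbolicity we do not have such distributions. We use instead approximate ones, which are invariant up to Fourier order $N$ and whose norms grow polynomially in $N$. They come from a quantitative version of the proof of Theorem A and an inequality that exploits the Euler class of $SM$.

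The metric in Theorem B has to be Riemannian. In the appendix we give, in every dimension, an Anosov Finsler geodesic flow with a quadratic coboundary that has no polynomial primitive. So in the generality of Theorem A the degree cannot be raised.

The route to exactness proposed in \cite{DP} goes through asymptotic cycles. A distribution $\mathcal D$ on $SM$ is {\it invariant} if it vanishes on $\G(C^\infty(SM))$. Evaluating it on closed 1-forms then defines a class $\rho(\mathcal D)\in H_1(M,\R)$, and \cite{DP} asks whether $\rho$ is always onto. Proposition \ref{ch} confirms this for the unipotent flows mentioned above, a case left open there in complex dimension at least two. We do not settle the surjectivity of $\rho$ in general. Nor do we prove Theorem B for Riemannian manifolds of dimension at least three, where it is open even for Anosov geodesic flows.

\subsection{Convex Hamiltonians}
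Let $\cH:T^*M\to\R$ be smooth and superlinear, with $\cH_{pp}$ positive definite. Let $X_{\cH}$ be its Hamiltonian vector field for $\omega$, and let $\Sigma$ be a regular energy level. Conjugate points are defined as before, using $\cV=\ker d\tau$. If there are none, then \cite[Theorem C]{DP} states that $\theta$ is closed whenever $X_{\cH}(u)=\tau^*\theta(X_{\cH})$ for some $u\in C^\infty(\Sigma)$. This too can be completed.

\begin{ThmC}
If $\Sigma$ has no conjugate points, then $X_{\cH}(u)=\tau^*\theta(X_{\cH})$ can be solved in $C^\infty(\Sigma)$ if and only if the smooth 1-form $\theta$ is exact.
\end{ThmC}

\section{Preliminaries}

\subsection{Green subbundles}\label{green}
The Legendre transform turns $SM$ into a compact regular level $\Sigma$ of a Hamiltonian $\cH$ that is smooth, with $\cH_{pp}>0$, near $\Sigma$. We may therefore treat the settings of Theorems A and C together. When there are no conjugate points, the limit
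\[E(z)=\lim_{t\to+\infty}d\phi_{-t}(\cV(\phi_tz))\]
exists for every $z\in\Sigma$. It is a measurable, $d\phi_t$-invariant family of Lagrangian subspaces, and
\begin{equation}\label{E}
X_{\cH}(z)\in E(z)\subset T_z\Sigma,\qquad E(z)\cap\cV(z)=\{0\}.
\end{equation}
See \cite[Proposition A]{CI} and \cite[Section 2.1]{DP}.

\subsection{Surfaces}
For the rest of this section $(M,g)$ and $\Omega$ are as in Theorem B. Functions may be complex valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(SM,\mu)$, where $\mu$ is the Liouville measure. Let $X$ be the geodesic vector field, $V$ the generator of the rotation of the fibres, and $K$ the Gaussian curvature. Then
\begin{equation}\label{str}
H:=[V,X],\qquad [V,H]=-X,\qquad [X,H]=KV,
\end{equation}
and $\G=X+\lambda V$ for some real $\lambda\in C^\infty(M)$. All four vector fields preserve $\mu$. With $\K=K+\lambda^2-H\lambda$ we have
\begin{equation}\label{com}
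[V,\G]=H,\qquad[\G,H]=\K V-\lambda\G.
\end{equation}

We recall the Fourier calculus of \cite{GK}; see also \cite{PSU1}. Let $\Lambda_n$ consist of the smooth functions with $Vu=inu$. Any smooth $u$ is a sum $\sum u_n$ with $u_n\in\Lambda_n$, converging rapidly in $C^\infty$, and $\cF_k=\bigoplus_{|n|\leq k}\Lambda_n$. The operators $\eta_\pm=\frac12(X\mp iH):\Lambda_n\to\Lambda_{n\pm1}$ are elliptic, $\eta_+^*=-\eta_-$, and $[\eta_+,\eta_-]=\frac i2KV$. Consequently
\begin{gather}
(\G u)_n=\eta_+u_{n-1}+in\lambda u_n+\eta_-u_{n+1},\label{modes}\\
\|\eta_+u_n\|^2=\|\eta_-u_n\|^2-\tfrac n2(Ku_n,u_n).\label{gk}
\end{gather}
For $n\geq0$, the space $\mathcal O_n=\Lambda_n\cap\ker\eta_-$ is the finite dimensional space of holomorphic $n$-differentials, and there is an orthogonal splitting
\begin{equation}\label{hodge}
\Lambda_n=\mathcal O_n\oplus\eta_+\Lambda_{n-1}.
\end{equation}

By \eqref{E}, $E$ is spanned by $\G$ and $H+rV$ for a real measurable function $r$. The invariance of $E$ and \eqref{com} show that $r$ is smooth along orbits and
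\begin{equation}\label{ric}
\G r+r^2+\K=0.
\end{equation}
This holds for all time along every orbit, so $|r|\leq\max|\K|^{1/2}$.

\subsection{Integral identities}
The first identity below is the Pestov identity for magnetic surfaces, cf.\ \cite{DP1}.

\begin{Lemma}
Let $f\in C^\infty(SM)$, $v=\G f$ and $b\in\Lambda_0$. Then
\begin{gather}
\|(\G-r)Vf\|^2=\|Vv\|^2-\|v\|^2,\label{pestov}\\
\big((\G-r)Vf,(\G-r)b\big)=-2(v,Hb)-(\lambda v,b),\label{polar}\\
(H+rV)f=Vv-(\G-r)Vf.\label{alongE}
\end{gather}
\end{Lemma}

\begin{proof}
Formula \eqref{alongE} restates $[V,\G]=H$. From \eqref{com} we also get
\[(\G^2+\K)V=(\G V-H+\lambda)\G.\]
For smooth $Z$ and $Y$, the invariance of $\mu$ gives $\int\G(rZ\bar Y)\,d\mu=0$. By \eqref{ric} this means
\[\big((\G-r)Z,(\G-r)Y\big)=-\big((\G^2+\K)Z,Y\big).\]
Taking $Z=Vf$ and integrating by parts,
\[\big((\G-r)Vf,(\G-r)Y\big)=(Vv,\G Y)-(v,HY)-(\lambda v,Y).\]
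For $Y=b$ this is \eqref{polar}, since $V\G b=Hb$. For $Y=Vf$ we have $\G Y=Vv-Hf$, and the right side becomes
\[\|Vv\|^2+(v,[V,H]f)-(v,\lambda Vf)=\|Vv\|^2-\|v\|^2.\qedhere\]
\end{proof}

\section{Proof of Theorems A and C}

We work in any dimension, in the setting of Section \ref{green}. The following lemma is a form of the classical principle that bounded Jacobi fields lie in the Green subbundles (cf.\ \cite{Eb,CI}). Our fields are bounded only modulo the flow direction, so we give a direct proof.

\begin{Lemma}\label{key}
Let $\alpha$ be a continuous $\phi$-invariant 1-form on $\Sigma$ with $\alpha(X_{\cH})=0$. If $\alpha_z$ vanishes on $\cV(z)\cap T_z\Sigma$, then $\alpha_z=0$.
\end{Lemma}

\begin{proof}
As $\cV(z)$ and $E(z)$ are transverse Lagrangian subspaces, there is $\xi\in\cV(z)$ such that $\omega(\xi,\cdot)=\alpha_z$ on $E(z)$. Both sides vanish on $\cV(z)\cap T_z\Sigma$, so they agree on $T_z\Sigma$. In particular $\omega(\xi,X_{\cH})=0$, that is, $\xi\in T_z\Sigma$. Put $\xi_t=d\phi_t(\xi)$. By invariance, $\alpha=\omega(\xi_t,\cdot)$ on $T_{\phi_tz}\Sigma$.

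Let $\nu_t$ be the vertical component of $\xi_t$ in the splitting $\cV\oplus E$. It is tangent to $\Sigma$, because $\xi_t$ and $E$ are. Fix a Riemannian metric on $\Sigma$. By compactness,
\begin{equation}\label{Q1}
Q(t):=\omega(\xi_t,\nu_t)=\alpha(\nu_t)\qquad\text{satisfies}\qquad |Q(t)|\leq C|\nu_t|.
\end{equation}

We compute $\dot Q$ in local coordinates. Translating the fibres by a local primitive of $\Omega$, we may assume $\omega=dx\wedge dp$; this affects neither $\cV$ nor $\cH_{pp}$. Write $E(\phi_tz)$ as the graph of a matrix $S(t)$, and write $\xi_t=(J,SJ+a)$. Then $\nu_t=(0,a)$ and $Q=\langle J,a\rangle$. The linearization of $\dot x=\cH_p$ reads
\[\dot J=BJ+\cH_{pp}\,a,\qquad B:=\cH_{px}+\cH_{pp}S.\]
A solution $(I,SI)$ of the linearized equations lying in $E$ satisfies $\dot I=BI$, and its symplectic product $\langle I,a\rangle$ with $\xi_t$ is constant. Since $I$ can be prescribed at any given time, $\dot a=-B^{T}a$. Therefore
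\begin{equation}\label{Q2}
\dot Q=\langle\cH_{pp}\,a,a\rangle\geq c|\nu_t|^2,
\end{equation}
with $c>0$ independent of $t$.

Suppose $\xi\neq0$. Then $Q(0)=0$ and $\dot Q(0)>0$, so $Q>0$ on $(0,\infty)$. By \eqref{Q1} and \eqref{Q2}, the positive function $1/Q$ has derivative at most $-c/C^2$ on all of $(0,\infty)$. This is impossible, so $\xi=0$ and $\alpha_z=0$.
\end{proof}

We apply the lemma at critical points of $u$ along the fibres. Such points were already used in \cite{DP} to handle the complex hyperbolic case.

\subsection{Proof of Theorems A and C}
If $\theta=df$, the pull-back of $f$ is a solution. Conversely, let $u$ be a solution. By Theorem \ref{dp}, respectively \cite[Theorem C]{DP}, we know that $\theta$ is closed and that $h=0$ in Theorem A. In both cases
\[\alpha:=du-\tau^*\theta\]
is a closed 1-form on $\Sigma$ with $\alpha(X_{\cH})=0$. It is invariant by Cartan's formula.

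By \eqref{E}, $\tau:\Sigma\to M$ is a submersion. Since $\Sigma$ is compact and $M$ is connected, it is a fibre bundle with compact fibres $\Sigma_x$. Hence
\[m(x):=\max_{\Sigma_x}u\]
is a Lipschitz function on $M$.

Let $x$ be a point where $m$ is differentiable, and let the maximum be attained at $z\in\Sigma_x$. Then $\alpha_z$ vanishes on $T_z\Sigma_x$, so $\alpha_z=0$ by Lemma \ref{key}. Take a smooth local section $\sigma$ of $\Sigma$ with $\sigma(x)=z$. The function $m-u\circ\sigma$ is non-negative and vanishes at $x$, whence
\[d_xm=(\sigma^*du)_x=(\sigma^*\tau^*\theta)_x=\theta_x.\]
By Rademacher's theorem $dm=\theta$ almost everywhere. As $m$ is Lipschitz, this also holds in the sense of distributions. Thus $m$ is a smooth primitive of $\theta$.\qed

\section{Invariant distributions and asymptotic cycles}

\subsection{Approximately invariant functions on surfaces}
In this subsection $(M,g)$ and $\Omega$ are as in Theorem B, and $\chi(M)<0$. Constants $C$ depend only on $(M,g,\Omega)$. We write $\cP_N=\Lambda_1\oplus\dots\oplus\Lambda_N$. The first lemma is where the topology enters.

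\begin{Lemma}\label{euler}
Let $f\in C^\infty(SM)$ have $f_n=0$ for $n\leq0$, and let $v=\G f$. Then
\[\sum_{n\geq1}n\|f_n\|^2\leq C\|Vv\|\,\big(\|Vv\|+\|Vf\|\big).\]
\end{Lemma}

\begin{proof}
Let $dA$ be the area form. Since $\chi(M)\neq0$, it is cohomologous to a multiple of $K\,dA$, whose pull-back to $SM$ is exact. So $\pi^*dA=d\beta$ for a smooth 1-form $\beta$ on $SM$. By Stokes' theorem,
\[\sum_{n\geq1}n\|f_n\|^2=|(Vf,f)|=\Big|\int_{SM}\bar f\,df\wedge\pi^*dA\Big|=\Big|\int_{SM}d\bar f\wedge df\wedge\beta\Big|.\]
Evaluate the last integrand on the bounded frame $\{\G,H+rV,V\}$, which has unit volume. Every term contains a derivative of $f$ or $\bar f$ along one of the first two vectors. Hence the integrand is bounded by $CD(D+|Vf|)$, where $D=|\G f|+|(H+rV)f|$. Finally, \eqref{pestov} and \eqref{alongE} give $\|D\|\leq3\|Vv\|$.
\end{proof}

Next we make the argument of Section 3 quantitative by smoothing the maximum.

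\begin{Lemma}\label{soft}
Let $u\in C^\infty(SM)$ be real and let $\theta$ be a real smooth 1-form on $M$. Put $\alpha=du-\pi^*\theta$ and $\ell=|\alpha(\G)|+|\alpha(H+rV)|$. Suppose that $B(x):=\max_{S_xM}|V^2u|$ satisfies $\int_MB\,dA\leq R$, where $R\geq1$. Then for each $\delta\in(0,1]$ there is $m\in C^\infty(M)$ with
\[\|dm-\theta\|_{L^1(M)}\leq C\big(\delta+(R/\delta)^{1/2}\|\ell\|\big).\]
\end{Lemma}

\begin{proof}
For $s>0$ define
\[m(x)=\frac1s\log\int_{S_xM}e^{su},\qquad p=e^{s(u-m\circ\pi)}.\]
Then $p$ is a probability density on each fibre and $Vp=s(Vu)p$. Let $\zeta\in T_xM$ be a unit vector, with horizontal lift $\zeta^h$. Parallel transport preserves arc length on the fibres, so
\[(dm-\theta)(\zeta)=\int_{S_xM}\alpha(\zeta^h)\,p.\]
Since $\lambda$ and $r$ are bounded, $|\alpha(\zeta^h)|\leq|\alpha(X)|+|\alpha(H)|\leq\ell+C|Vu|$. It follows that
\begin{equation}\label{l1}
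\|dm-\theta\|_{L^1(M)}\leq\|\ell\|\,\|p\|+C\int_{SM}|Vu|\,p\,d\mu.
\end{equation}

The Cauchy--Schwarz inequality and an integration by parts on the fibre give
\[\Big(\int_{S_xM}|Vu|\,p\Big)^2\leq\int_{S_xM}(Vu)^2p=-\frac1s\int_{S_xM}(V^2u)\,p\leq\frac{B(x)}s.\]
From this we also get
\[\int_{S_xM}p^2\leq\max_{S_xM}p\leq\frac1{2\pi}+\int_{S_xM}|Vp|\leq1+(sB(x))^{1/2}.\]
Now take $s=R/\delta^2$ and integrate over $M$. We obtain $\int|Vu|\,p\,d\mu\leq C\delta$ and $\|p\|^2\leq CR/\delta$, and the lemma follows from \eqref{l1}.
\end{proof}

\begin{Proposition}\label{est}
If $f\in\cP_N$ and $v=\G f$, then
\[\|v_1\|\leq CN^2\eps,\qquad\text{where}\quad\eps^2:=\sum_{n\geq2}n^2\|v_n\|^2.\]
\end{Proposition}

\begin{proof}
We have $v=v_0+\dots+v_{N+1}$, so \eqref{pestov} gives
\begin{equation}\label{small}
\|(\G-r)Vf\|^2+\|v_0\|^2\leq\eps^2.
\end{equation}
Using \eqref{hodge}, write $v_1=a+\eta_+b$, where $a\in\mathcal O_1$ and $b\in\Lambda_0$ has mean zero. By \eqref{gk} and the Poincar\'e inequality, $\|\G b\|+\|b\|\leq C\|\eta_+b\|$. Since $H=i(\eta_+-\eta_-)$ and $v_{-1}=0$, formulas \eqref{polar} and \eqref{small} yield
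\[\|\eta_+b\|^2=|(v,Hb)|\leq C\eps\|\eta_+b\|.\]
Thus $\|\eta_+b\|\leq C\eps$, and it remains to bound $a$. There is nothing to prove if $\|a\|\leq\eps$, so after scaling we may assume $\|a\|=1>\eps$.

Now $\|Vv\|\leq C$, and Lemma \ref{euler} gives
\[\|Vf\|^2\leq N\sum n\|f_n\|^2\leq CN(1+\|Vf\|).\]
Hence $\|Vf\|\leq CN$. Each $|f_n|$ is constant on the fibres, so
\[\int_M\max_{S_xM}|V^2f|\,dA\leq C\sum_{n=1}^Nn^2\|f_n\|\leq CN^3.\]

Let $\theta$ be the complex 1-form corresponding to $v_1$, so that $\pi^*\theta(\G)=v_1$ and $\pi^*\theta(H)=Vv_1$. For $\alpha=df-\pi^*\theta$ we find from \eqref{alongE} that
\[\alpha(\G)=v-v_1,\qquad\alpha(H+rV)=V(v-v_1)-(\G-r)Vf.\]
By \eqref{small}, both functions have norm at most $2\eps$. Apply Lemma \ref{soft} to the real and imaginary parts. For each $\delta\in(0,1]$ we get $m\in\Lambda_0$ with
\[\|v_1-Xm\|_{L^1(SM)}\leq C\big(\delta+\delta^{-1/2}N^{3/2}\eps\big).\]
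We have $(Xm,a)=0$ because $\eta_-a=0$, and $\|a\|_{L^\infty}\leq C$ because $\mathcal O_1$ is finite dimensional. Therefore
\[1=(v_1-Xm,a)\leq C\big(\delta+\delta^{-1/2}N^{3/2}\eps\big).\]
Fixing $\delta$ with $C\delta\leq\frac12$ gives $\|a\|=1\leq CN^{3/2}\eps$.
\end{proof}

By duality we obtain our substitute for invariant distributions.

\begin{Proposition}\label{approx}
For every $a\in\mathcal O_1$ and $N\geq1$ there is $w\in\cP_{N+1}$ such that $w_1=a$, $(\G w)_n=0$ for all $n\leq N$, and
\[\|w\|_{L^q(SM)}\leq C_qN^6\|a\|\qquad\text{for }2\leq q<\infty,\]
where $C_q$ does not depend on $N$ or $a$.
\end{Proposition}

\begin{proof}
Assume $\|a\|=1$. By Proposition \ref{est}, the rule
\[\sum_{n=2}^{N+1}(\G f)_n\longmapsto-\big((\G f)_1,a\big),\qquad f\in\cP_N,\]
is a well defined linear functional of norm at most $CN^3$ on a subspace of the $L^2$-closure of $\Lambda_2\oplus\dots\oplus\Lambda_{N+1}$. Represent it by an element $w'$ of that closure with $\|w'\|\leq CN^3$, and set $w=a+w'$. Then $(\G f,w)=0$ for all $f\in\cP_N$. In other words,
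\begin{equation}\label{rec}
\eta_-w_{n+1}=-\eta_+w_{n-1}-in\lambda w_n,\qquad1\leq n\leq N,
\end{equation}
in the sense of distributions, with $w_0=0$. Ellipticity and induction show that all the $w_n$ are smooth. As $\eta_-a=0$, we also have $(\G w)_n=0$ for $n\leq0$.

By \eqref{gk}, $\|\eta_+w_n\|\leq\|\eta_-w_n\|+CN^4$. So \eqref{rec} gives
\[\|\eta_-w_{n+1}\|\leq\|\eta_-w_{n-1}\|+CN^4.\]
Starting from $\eta_-w_0=\eta_-w_1=0$, we obtain $\|\eta_\pm w_n\|\leq CN^5$ for all $n\leq N+1$. The modulus $|w_n|$ is a Lipschitz function on $M$ whose gradient is bounded almost everywhere by $|Xw_n|+|Hw_n|$. Its norm in the Sobolev space $H^1(M)$ is therefore at most $CN^5$. Since $M$ is a surface, $H^1(M)$ embeds in $L^q(M)$ for all $q<\infty$. Summing over $n$ finishes the proof.
\end{proof}

\subsection{Complex hyperbolic manifolds}
In the homogeneous case the recursion \eqref{rec} can be solved explicitly. For surfaces this gives discrete series distributions of Flaminio and Forni \cite{FF}, and the same formula works in every dimension. This subsection is not needed for Theorem B.

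\begin{Proposition}\label{ch}
Let $(M,g)$ be a closed K\"ahler manifold of constant holomorphic sectional curvature $-1$, with K\"ahler form $\Omega$. For the magnetic flow of $(g,\Omega)$, the map $\rho$ is onto $H_1(M,\R)$.
\end{Proposition}

\begin{proof}
Let $V$ generate the circle action $y\mapsto e^{it}y$ on $SM$, so that $\G=X+V$ \cite[Appendix]{DP}. Define $H$, $\eta_\pm$ and $\Lambda_n$ as before. The fields $X,H,V$ preserve $\mu$. Every unit vector is tangent to an immersed totally geodesic complex curve of curvature $-1$, and on its unit circle bundle these fields restrict to the standard frame. Hence \eqref{str} holds with $K=-1$, and every holomorphic 1-form $a$ on $M$ satisfies $a\in\Lambda_1$ and $\eta_-a=0$.

Put $w_n=0$ for $n\leq0$, $w_1=a$, and $w_{n+1}=\frac{2i}n\eta_+w_n$ for $n\geq1$. Since $[\eta_+,\eta_-]=n/2$ on $\Lambda_n$, induction gives $\eta_-\eta_+w_n=-\frac14n(n+1)w_n$. Thus for $n\geq1$ we have $\|w_n\|^2=n\|a\|^2$ and
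\[\eta_+w_{n-1}+inw_n+\eta_-w_{n+1}=\Big(-\frac{i(n-1)}2+in-\frac{i(n+1)}2\Big)w_n=0.\]
So $\mathcal D_a(v)=\operatorname{Re}\sum_n(v,w_n)$, for real $v$, defines an invariant distribution. By Hodge theory every class in $H^1(M,\R)$ has the form $[a+\bar a]$ with $a$ holomorphic, and $\mathcal D_a(a+\bar a)=\|a\|^2$. Hence no non-zero class annihilates the image of $\rho$.
\end{proof}

\section{Proof of Theorem B}

Let $u$ be smooth with $\G u=v\in\cF_k$. Integrating \eqref{ric} as in E. Hopf's theorem, we get
\[4\pi^2\chi(M)+\int_{SM}(\lambda^2+r^2)\,d\mu=0.\]
So either $\chi(M)<0$, or $M$ is a torus, $\lambda=0$ and $r=0$ almost everywhere. In the second case \eqref{ric} forces $K=0$.

\subsection{The flat torus}
Expand $u(x,y)=\sum_\xi\hat u(\xi,y)e^{i\langle\xi,x\rangle}$, so that $i\langle\xi,y\rangle\hat u=\hat v$. Fix $\xi\neq0$. The Fourier coefficients $c_n$ of $\hat u(\xi,\cdot)$ on the circle tend to zero and satisfy $|c_{n-1}|=|c_{n+1}|$ for $|n|>k$. Hence $c_n=0$ for $|n|\geq k$. It follows that $u-\hat u(0,\cdot)$ is a solution lying in $\cF_{k-1}$.

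\subsection{Lowering the degree}
From now on $\chi(M)<0$, and we must show that $u\in\cF_{k-1}$ up to a constant. Both this conclusion and the hypotheses are unaffected by passing to a finite cover.

We replace $M$ by a connected cyclic cover of degree three. This cover is not hyperelliptic. Otherwise a deck transformation of order three would commute with the hyperelliptic involution and descend to the Riemann sphere, where it would fix a point. It would then preserve a set of one or two points of the cover, and so have a fixed point. Max Noether's theorem \cite[p.~117]{ACGH} now says that $\mathcal O_k$ is spanned by the products $a^1\cdots a^k$ with $a^j\in\mathcal O_1$.

Suppose $k\geq2$ and fix such a product. For $N>k$ let $w^1,\dots,w^k$ be given by Proposition \ref{approx} for $a^1,\dots,a^k$, and put $W=w^1\cdots w^k$. Then $W_n=0$ for $n<k$, and $W_k=a^1\cdots a^k$. By the Leibniz rule $(\G W)_n=0$ for $n\leq N$. By H\"older's inequality with $q=2k$ we have $\|W\|=O(N^{6k})$.

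Set $u^{>N}=\sum_{n>N}u_n$. Then
\[\big(\G(u-u^{>N}),W\big)=-\big(u-u^{>N},\G W\big)=0,\]
while \eqref{modes} gives $\G u^{>N}=\eta_-u_{N+1}-\eta_+u_N$. Therefore
\[(v_k,a^1\cdots a^k)=(\G u,W)=(\eta_-u_{N+1}-\eta_+u_N,W).\]
The functions $\eta_-u_{N+1}$ and $\eta_+u_N$ are Fourier components of the smooth functions $\eta_-u$ and $\eta_+u$, so their norms decay faster than any power of $N$. Letting $N\to\infty$, we see that the left side is zero.

Thus $v_k$ is orthogonal to $\mathcal O_k$, and $v_k=\eta_+p$ with $p\in\Lambda_{k-1}$ by \eqref{hodge}. The same argument applied to $\bar u$ gives $v_{-k}=\eta_-p'$ with $p'\in\Lambda_{1-k}$. Hence $\G(u-p-p')\in\cF_{k-1}$.

We repeat this step until the right side has degree at most one, and then apply Theorem A to the real and imaginary parts. For every $k\geq0$, we conclude that $u$ is the sum of an element of $\cF_{k-1}$ and a smooth first integral.

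\subsection{First integrals}
It remains to show that a smooth $u$ with $\G u=0$ is constant. Let $f=\sum_{n\geq1}u_n$. By \eqref{modes},
\[\G f=\eta_-u_1-\eta_+u_0\in\Lambda_0\oplus\Lambda_1.\]
Theorem A gives $b\in\Lambda_0$ with $\G f=\eta_-b+\eta_+b$. Comparing the components in $\Lambda_{-1}$ shows that $b$ is holomorphic, hence constant. So $\G f=0$, and Lemma \ref{euler} gives $f=0$. The same applies to $\bar u$. Thus $u$ is a function on $M$ with $du=0$.\qed

\section{Appendix}

We show that Theorem B has no analogue for Finsler metrics when $k\geq2$.

\begin{Proposition}
Let $(M,g)$ be a closed Riemannian manifold of negative curvature, and let $f\in C^\infty(M)$ be non-constant with $|df|<1$. Take $F(x,y)=|y|+df(y)$ and $\Omega=0$. Then $\phi$ is Anosov and has no conjugate points. The equation
\[\G(u)=\operatorname{Hess}_gf(y,y)\]
has smooth solutions, and none of them is a polynomial in $y$.
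\end{Proposition}

\begin{proof}
The lengths of a curve for $F$ and for $g$ differ by a boundary term. So the two metrics have the same unparametrized geodesics and the same conjugate points. Identify $SM$ with the unit sphere bundle of $g$ by $y\mapsto\hat y=y/|y|$. Then $\G=|y|X$, where $X$ is the geodesic vector field of $g$, and $|y|=(1+df(\hat y))^{-1}$. Thus $\phi$ is a time change of a transitive Anosov flow, and solutions are unique up to constants. The function
\[u=\log\big(1+df(\hat y)\big)=-\log\big(1-df(y)\big)\]
is a solution, since $\G u=|y|^2\operatorname{Hess}_gf(\hat y,\hat y)$.

Choose $x$ with $d_xf\neq0$. The ellipsoid $S_xM$ contains an ellipse $y(t)=y_0+y_1\cos t+y_2\sin t$ on which $q(t)=1-df(y(t))$ is not constant. Along this ellipse $q\dot u=-\dot q$. If $u$ were a polynomial in $y$, then $\dot u$ would be a real trigonometric polynomial of degree at least one. The left side would then have degree at least two, whereas the right side has degree one.
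\end{proof}

\end{document}
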